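\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dV}{\,{\rm d}V_g}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Sc}{{\rm Sc}}
\newcommand{\AVR}{{\rm AVR}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HPW}[1]{{\bf (HPW)}_{x_0}^{#1}}
\newcommand{\step}[1]{\smallskip{\it\underline{Step #1}.}}

\title{Uncertainty principles on non-negatively curved manifolds:\\ optimal stability and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

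\begin{document}
\maketitle

\begin{abstract}
Krist\'aly proved that $\R^n$ is the only complete $n$-dimensional manifold with non-negative Ricci curvature on which the Heisenberg-Pauli-Weyl (HPW) principle holds with the Euclidean constant $\frac{n^2}{4}$. We strengthen this theorem in three ways.
\begin{itemize}
\item[(a)] If the HPW principle holds at every base point with the constant $\frac{(n-\varepsilon)^2}{4}$, $0\le\varepsilon<1$, then the asymptotic volume ratio is at least $n^{-4\varepsilon}(1-\varepsilon)^{1000}$. For small $\varepsilon$ the manifold is therefore diffeomorphic to $\R^n$. The range $\varepsilon<1$ and the linear rate as $\varepsilon\to0$ are optimal, and one base point does not suffice.
\item[(b)] Every complete non-compact manifold with non-negative Ricci curvature supports the HPW principle with the constant $\Theta_0^2/4$, where $\Theta_0\approx0.59$ is the de Gennes constant. This is sharp in every dimension.
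\item[(c)] If the Euclidean constant is assumed at every base point, non-negative {\it scalar} curvature suffices for rigidity exactly when $n\le5$.
\end{itemize}
\end{abstract}

\noindent{\it Keywords:} uncertainty principle; Ricci curvature; stability; volume growth; heat kernel.

\noindent{\it MSC:} Primary 53C21; Secondary 58J35, 58J60.

\section{Introduction and main results}

A function on $\R^n$ cannot be concentrated near a point unless its Dirichlet energy is large. The Heisenberg-Pauli-Weyl principle makes this precise:
$$\left(\int_{\R^n}|\nabla u|^2\dd x\right)\left(\int_{\R^n}|x-x_0|^2u^2\dd x\right)\ge\frac{n^2}{4}\left(\int_{\R^n}u^2\dd x\right)^2,\qquad u\in C_0^\infty(\R^n),\ x_0\in\R^n.$$
Gaussians show that the constant is optimal. Minimizing over $x_0$ gives the form used in quantum mechanics, which involves the variance of the position.

Let $(M,g)$ be a connected, complete Riemannian manifold of dimension $n\ge2$, and let $d_{x_0}=d(x_0,\cdot)$. For $\kappa\ge0$ we consider the inequality
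$$\left(\int_M|\nabla u|^2\dV\right)\left(\int_Md_{x_0}^2u^2\dV\right)\ge\frac{\kappa^2}{4}\left(\int_Mu^2\dV\right)^2,\qquad u\in C_0^\infty(M).\eqno{\HPW{\kappa}}$$
We denote by $h(M)$ the largest $\kappa$ for which it holds at every $x_0\in M$. Concentrating Gaussians give $h(M)\le n$. If $M$ is compact, constant functions give $h(M)=0$.

Krist\'aly \cite{K} showed that $\HPW{n}$ holds on Cartan-Hadamard manifolds, with positive extremals only on $\R^n$. For non-negative curvature he proved the following rigidity result \cite[Theorem 1.2]{K}, which is our starting point: {\it if $\Ric\ge0$, then $\HPW{n}$ holds for some, or for every, $x_0$ if and only if $(M,g)$ is isometric to $\R^n$.} It was extended to further Caffarelli-Kohn-Nirenberg inequalities by Nguyen \cite{Nguyen}, to Finsler manifolds by Huang, Krist\'aly and Zhao \cite{HKZ}, and to metric measure spaces by Han and Xu \cite{HX}, where the rigid spaces are volume cones. These results assume the exact Euclidean constant.

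Smaller constants have been obtained from the asymptotic volume ratio
$$\AVR(M)=\lim_{r\to\infty}\frac{{\rm Vol}_g(B(x,r))}{\omega_nr^n}\in[0,1],$$
where $\omega_n$ is the volume of the Euclidean unit ball. Dong, Lin and Lu \cite[Theorem 3.2]{DLL} proved that $\Ric\ge0$ implies
\begin{equation}\label{DLL}
h(M)\ge n\,\AVR(M)^{1/n};
\end{equation}
see also Kitabeppu \cite{Kit}. For Sobolev-type inequalities the converse is classical: their validity bounds $\AVR(M)$ from below, see Ledoux \cite{Ledoux}, do Carmo and Xia \cite{dCX} and Krist\'aly \cite{K2}. Those arguments test the inequality with radial functions around one point. For $\HPW{\kappa}$ this gives only volume growth of order $r^\kappa$, and to our knowledge no converse of (\ref{DLL}) was available for any $\kappa<n$. Our main result provides one, in the whole range where it can hold.

\begin{theorem}\label{main}{\rm [Stability]} Let $(M,g)$ be a complete $n$-dimensional Riemannian manifold with $\Ric\ge0$.
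\begin{itemize}
\item[\rm(i)] {\rm [Volume growth]} If $0\le\varepsilon<1$ and $\HPW{n-\varepsilon}$ holds for every $x_0\in M$, then
\begin{equation}\label{main-ineq}
\AVR(M)\ge n^{-4\varepsilon}(1-\varepsilon)^{1000}.
\end{equation}
\item[\rm(ii)] {\rm [Optimality]} In every dimension $n\ge2$:
\begin{itemize}
\item[\rm(a)] The range of $\varepsilon$ is optimal: $\R^{n-1}\times\mathbb S^1$ satisfies $\HPW{n-1}$ for every $x_0$, and has $\AVR=0$.
\item[\rm(b)] The rate as $\varepsilon\to0$ is optimal: whenever $h(M)\ge n-\frac12$,
$$n-h(M)\le\log\frac1{\AVR(M)}\le(1400+4\log n)\,(n-h(M)).$$
\item[\rm(c)] ``Every'' cannot be replaced by ``some'': for each $\varepsilon\in(0,1)$ there is a complete manifold with non-negative sectional curvature and $\AVR=0$ that satisfies $\HPW{n-\varepsilon}$ at some point.
\end{itemize}
\end{itemize}
\end{theorem}

For $\varepsilon=0$ we recover Krist\'aly's rigidity in its ``every $x_0$'' form. When $\Ric\ge0$, the order of $\pi_1(M)$ is at most $1/\AVR(M)$ by Anderson \cite{Anderson}. Moreover, $M$ is diffeomorphic to $\R^n$ once $1-\AVR(M)$ is below a positive dimensional constant, by Cheeger and Colding \cite[Theorem A.1.11]{CC2}. Hence Theorem \ref{main} has the following consequence.

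\begin{corollary}{\rm [Topological rigidity]} Let $(M,g)$ be complete and $n$-dimensional with $\Ric\ge0$. If $h(M)>n-1$, then $\pi_1(M)$ is finite. There is $\varepsilon_n>0$, depending only on $n$, such that $M$ is diffeomorphic to $\R^n$ if $h(M)\ge n-\varepsilon_n$.
\end{corollary}

\begin{remark}
(a) The main tool is Theorem \ref{entropy} below, which bounds the entropy of the heat kernel by the determinant of its Fisher metric. The link between these two objects is due to Bamler \cite{Bamler} and Chow and Koirala \cite{CK} for Ricci flows. For $\Ric\ge0$ it was used by Ge \cite{Ge} and Kong and Zhu \cite{KZ} in work on Gromov's volume growth conjecture. That an almost maximal Fisher metric forces almost Euclidean entropy or volume is shown in \cite{CK,KZ}, and the use of logarithmic derivatives of the heat kernel as almost linear functions appears in \cite{CK}. What Theorem \ref{entropy} adds is an explicit linear inequality, free of the dimension and of any smallness assumption.

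(b) The numbers $4$ and $1000$ in (\ref{main-ineq}) are not optimized. We do not know whether the factor $n^{-4\varepsilon}$ can be removed.
\end{remark}

Estimate (\ref{DLL}) says nothing when $\AVR(M)=0$. Nevertheless, the uncertainty principle never degenerates on a non-compact manifold with $\Ric\ge0$. Its worst constant is the {\it de Gennes constant} from the theory of superconductivity,
$$\Theta_0=\inf_{\xi\in\R}\ \inf_{\psi\in C_0^\infty([0,\infty))\setminus\{0\}}\frac{\int_0^\infty\left(\psi'(s)^2+(s-\xi)^2\psi(s)^2\right)\dd s}{\int_0^\infty\psi(s)^2\dd s}=0.5901\ldots$$

\begin{theorem}\label{universal}{\rm [Universal constant]} Every complete non-compact Riemannian manifold with $\Ric\ge0$ satisfies $h(M)\ge\Theta_0$. In every dimension $n\ge2$, equality holds for a manifold with non-negative sectional curvature.
\end{theorem}

Finally, we keep the Euclidean constant and weaken the curvature assumption.

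\begin{theorem}\label{scalar}{\rm [Non-negative scalar curvature]}
\begin{itemize}
\item[\rm(i)] {\rm [Rigidity]} Let $(M,g)$ be complete, of dimension $2\le n\le5$, with non-negative scalar curvature. Then $\HPW{n}$ holds for every $x_0\in M$ if and only if $(M,g)$ is isometric to $\R^n$.
\item[\rm(ii)] {\rm [Optimality]} For $n\ge6$, the scalar-flat manifold $\mathbb S^3\times\mathbb H^3\times\R^{n-6}$, whose first two factors have curvatures $1$ and $-1$, satisfies $\HPW{n}$ for every $x_0$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) follows from a local expansion, in the spirit of Gray and Vanhecke \cite{GV} for volumes of small balls and of Cheng \cite{Cheng} for the logarithmic Sobolev inequality. The expansion leads to the second heat invariant, for which the special role of dimension six and of $\mathbb S^3\times\mathbb H^3$ is classical; see Tanno \cite{Tanno}.
\end{remark}

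{\it Plan of the paper.} Section \ref{s2} collects facts on volume comparison and the heat kernel. Section \ref{s3} contains the entropy estimate and the proofs of Theorems \ref{main} and \ref{universal}. Theorem \ref{scalar} is proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

Optimization in $\lambda$ shows that, on any manifold, $\HPW{\kappa}$ is equivalent to
\begin{equation}\label{additive}
\int_M\left(|\nabla u|^2+\lambda^2d_{x_0}^2u^2\right)\dV\ge\kappa\lambda\int_Mu^2\dV\qquad\text{for all }\lambda>0,\ u\in C_0^\infty(M).
\end{equation}
Norms of tensors and matrices are Hilbert-Schmidt norms, and $\Gamma_2(f)=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)$.

In the rest of this section $(M,g)$ is complete and non-compact, $\Ric\ge0$, $\theta=\AVR(M)$, and $o\in M$ is fixed. Then $\Delta d_o^2\le2n$ in the barrier sense. For $R\ge1$ there are cutoff functions $\chi_R\in C_0^\infty(M)$ with $0\le\chi_R\le1$, $\chi_R=1$ on $B(o,R)$ and $|\nabla\chi_R|+|\Delta\chi_R|\le C(n)/R$; see \cite[Theorem 6.33]{CC1}.

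\begin{lemma}\label{gauss}{\rm [Gaussian volume]} Let $Z(x,t)=(4\pi t)^{-n/2}\int_Me^{-d_x^2/4t}\dV$. Then $\theta\le Z\le1$, $Z(x,t)\to\theta$ as $t\to\infty$, and
\begin{equation}\label{lipZ}
|\log Z(x,t)-\log Z(z,t)|\le(1-\theta)\sqrt{2n/t}\;d(x,z),\qquad x,z\in M.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(v)$ be the Jacobian of $\exp_x$ at $v\in T_xM$, set equal to $0$ from the cut locus on. By Bishop-Gromov comparison, along each ray $J$ decreases from $1$ to a limit, and the mean of these limits over all directions is $\theta$. If $\gamma_t$ is the centred Gaussian measure on $T_xM$ with covariance $2t\,\Id$, then $Z=\int J\dd\gamma_t$. This gives the first two claims.

For almost every $y$, the function $d^2(\cdot,y)$ is smooth at $x$ with gradient $-2\exp_x^{-1}y$. By dominated convergence the locally Lipschitz function $Z(\cdot,t)$ is differentiable at $x$, and
$$\nabla Z=\frac1{2t}\int vJ(v)\dd\gamma_t=\frac1{2t}\int v\,(J(v)-1)\dd\gamma_t .$$
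Under $\gamma_t$ the variables $|v|$ and $v/|v|$ are independent, and $\int|v|\dd\gamma_t\le\sqrt{2nt}$. The first expression and Chebyshev's integral inequality on each ray give $|\nabla Z|\le\sqrt{n/2t}\,Z$. In the second we bound $1-J$ by its limit along the ray, and get $|\nabla Z|\le\sqrt{n/2t}\,(1-\theta)$. Using the first bound if $\theta\le\frac12$ and the second if $\theta>\frac12$, we obtain $|\nabla\log Z|\le2(1-\theta)\sqrt{n/2t}$.
\end{proof}

Let $p=p_t(x,y)$ be the heat kernel of $\partial_t-\Delta$, let $P_t$ be the heat semigroup, and let $\nu_{x,t}$ be the probability measure $p_t(x,\cdot)\dV$. The {\it entropy deficit}, which is minus the pointed Nash entropy, is
$$N(x,t)=\frac n2\log(4\pi et)+\int_M\log p\dd\nu_{x,t}.$$
We use the following published results.

\begin{theorem}\label{heat}{\rm [Heat kernel estimates]}
\begin{itemize}
\item[\rm(a)] {\rm(\cite{CY,LY})} One has $\Delta_y\log p\ge-\frac n{2t}$ and, for every $a>0$,
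$$(4\pi t)^{-n/2}e^{-\frac{d(x,y)^2}{4t}}\le p_t(x,y)\le\frac{C(n,a)}{{\rm Vol}_g(B(x,\sqrt t))}\,e^{-\frac{d(x,y)^2}{(4+a)t}}.$$
\item[\rm(b)] {\rm(\cite[Theorems 3.2.4 and 4.7.2]{BGL})} For $f\in C_0^\infty(M)$ one has $|\nabla P_tf|\le P_t|\nabla f|$ and
\begin{equation}\label{poincare}
2t|\nabla P_tf|^2(x)\le{\rm Var}_{\nu_{x,t}}(f)\le2t\int_M|\nabla f|^2\dd\nu_{x,t}.
\end{equation}
\item[\rm(c)] {\rm(\cite{Ni,Xu})} $N(x,t)\to0$ as $t\to0^+$.
\item[\rm(d)] {\rm(\cite{BKT})} If $\theta>0$, $u\in W^{1,2}(M)$ and $\int_Mu^2\dV=1$, then
$$\int_Mu^2\log u^2\dV\le\frac n2\log\left(\frac{2\,\theta^{-2/n}}{\pi en}\int_M|\nabla u|^2\dV\right).$$
\end{itemize}
\end{theorem}

Since we assume no upper curvature bound, we explain why the integrals below converge. Call a function of $y$ {\it moderate} if it is $O(e^{a\,d(o,y)^2})$ for every $a>0$, locally uniformly in the parameters on which it depends. Moderate functions form an algebra. By (a) and volume doubling they are $\nu_{x,t}$-integrable, and if $f$ is moderate, then so is $P_sf$, uniformly for bounded $s\ge0$.

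{\it The function $\log p$, all its derivatives in $(x,t)$, and their gradients in $y$ are moderate.} Indeed, fix $(x_1,t_1)$ and $a>0$. By (a), for $(x,t)$ near $(x_1,t_1)$, the kernel $p$ lies between constant multiples of $\exp(-(\frac1{4t_1}\pm a)d(x_1,y)^2)$. Interior parabolic estimates near $(x_1,t_1)$ give the same upper bound for any derivative $w$ of $p$ in $(x,t)$. As $w$ solves the heat equation in $(y,t)$, we may apply the local gradient estimate of \cite{SZ} to $w+2\sup|w|$ on parabolic cylinders of a fixed small size. This gives the upper bound for $|\nabla_yw|$, with $2a$ in place of $a$. Dividing by $p$ proves the claim.

We may therefore differentiate under the integral sign, and integrate by parts with the help of $\chi_R$. By approximation, (b) holds for smooth $f$ such that $f$ and $|\nabla f|$ are moderate. The right-hand inequality in (\ref{poincare}), the Poincar\'e inequality, holds for all locally Lipschitz $f\in L^2(\nu_{x,t})$.

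We set
$$I(x,t)=\int_M|\nabla_y\log p|^2\dd\nu_{x,t},\qquad G(x,t)=2t\int_M{\rm d}_x\log p\otimes{\rm d}_x\log p\dd\nu_{x,t}.$$
The bilinear form $G(x,t)$ on $T_xM$ is the {\it Fisher metric}. We identify it with its matrix in an orthonormal basis. The quantities
$$\delta=n-2tI,\qquad\beta=n-\tr G,\qquad T=\nabla_y^2\log p+\frac g{2t}$$
vanish on $\R^n$. The facts in the next lemma are known, see \cite{Ni,Bamler,Ge}; we include the short proofs.

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(i)] $2t\,\partial_tN=\delta=2t\int_M\tr T\dd\nu_{x,t}\in[0,n]$.
\item[\rm(ii)] For each $x$ and almost every $t$, $\ \partial_t(t\delta)\ge4t^2\int_M|T|^2\dd\nu_{x,t}$.
\item[\rm(iii)] $0\le G\le\Id$, $\ 2t\,\Delta_xN=\delta-\beta$, and $|\nabla_xN|^2\le\frac n{2t}$.
\item[\rm(iv)] The second moment $m(x,t)=\int_Md_x^2\dd\nu_{x,t}$ satisfies $\sqrt{m(x,t)}\le\int_0^t\sqrt{I(x,s)}\dd s\le\sqrt{2nt}$.
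\item[\rm(v)] $0\le-\log Z\le N\le\log(1/\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Integration by parts gives $\partial_t\int\log p\dd\nu_{x,t}=-I=\int\Delta_y\log p\dd\nu_{x,t}$, and $\tr T\ge0$ by Theorem \ref{heat}(a).

(ii) Integrate Bochner's identity $(\partial_t-\Delta)(p|\nabla\log p|^2)=-2p\,\Gamma_2(\log p)$ against $\chi_R$ and over a time interval, and let $R\to\infty$. For almost every $t$ we get
$$\partial_tI\le-2\int_M\Big|T-\frac g{2t}\Big|^2\dd\nu_{x,t}=-2\int_M|T|^2\dd\nu_{x,t}+\frac{\delta}{t^2}-\frac n{2t^2}.$$
It remains to differentiate $t\delta=nt-2t^2I$.

(iii) For a unit vector $v\in T_xM$, the function $\ell={\rm d}_x\log p(v)$ has mean zero, and ${\rm d}(P_t\ell)_x(v)=\int\ell^2\dd\nu_{x,t}$. So the left-hand inequality in (\ref{poincare}) gives $G(v,v)\le1$. Since $\Delta_xp=\partial_tp$, we have $\Delta_xN=-I+\frac1{2t}\tr G$. Finally ${\rm d}N(v)=\int\ell\log p\dd\nu_{x,t}$, whence ${\rm d}N(v)^2\le\frac1{2t}{\rm Var}(\log p)\le I\le\frac n{2t}$.

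(iv) We have $m(x,0^+)=0$ and $\partial_tm=-2\int d_x\langle\nabla d_x,\nabla\log p\rangle\dd\nu_{x,t}\le2\sqrt{mI}$.

(v) The relative entropy of $\nu_{x,t}$ with respect to the probability measure $Z^{-1}(4\pi t)^{-n/2}e^{-d_x^2/4t}\dV$ is non-negative. This reads $N+\log Z\ge\frac n2-\frac m{4t}$, and the right side is non-negative by (iv). The upper bound is Theorem \ref{heat}(d) for $u=\sqrt p$, together with $I\le\frac n{2t}$.
\end{proof}

\section{Heisenberg-Pauli-Weyl principle under non-negative Ricci curvature}\label{s3}

\subsection{An entropy estimate}

\begin{theorem}\label{entropy}{\rm [Entropy versus Fisher metric]} Let $(M,g)$ be complete and non-compact with $\Ric\ge0$. For all $x\in M$ and $t>0$,
$$N(x,t/2)\le-100\log\det G(x,t).$$
\end{theorem}

\begin{proof}
We may assume that $G=G(x,t)$ is invertible. Put $\Lambda=-\log\det G$, $\nu_\tau=\nu_{x,\tau}$ and $\delta(\tau)=\delta(x,\tau)$. We first construct maps $M\to\R^n$ whose Hessians are controlled by $\Lambda$. We then use their truncated differentials as approximate parallel frames.

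\step{1} Let $\ell:M\to\R^n$ consist of the components of ${\rm d}_x\log p_t(x,\cdot)$ in an orthonormal basis of $T_xM$, and let
$$f_\tau=P_{t-\tau}\big(2t\,G^{-1}\ell\big),\qquad0\le\tau\le t.$$
Both $f_\tau$ and $|\nabla f_\tau|$ are moderate, uniformly in $\tau$. By the definition of $G$,
$$f_0(x)=0,\qquad({\rm d}f_0)_x=\Id,\qquad\int_Mf_tf_t^{\top}\dd\nu_t=2t\,G^{-1}.$$
Define the matrix $B(\tau)$ by $B_{ij}(\tau)=\int_M\langle\nabla f_\tau^i,\nabla f_\tau^j\rangle\dd\nu_\tau$. For $\xi\in\R^n$, the function $\phi=\xi\cdot f_\tau$ satisfies
$$(\partial_\tau+\Delta)\phi^2=2|\nabla\phi|^2,\qquad(\partial_\tau+\Delta)|\nabla\phi|^2=2\Gamma_2(\phi).$$
Integrate these identities against $\chi_R\dd\nu_\tau\dd\tau$ over compact subintervals of $(0,t)$, and let $R\to\infty$. The terms containing derivatives of $\chi_R$ tend to zero. The right sides are non-negative, hence integrable by Fatou's lemma, and they converge. It follows that $B$ is non-decreasing and absolutely continuous, with
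$$B(0^+)=\Id,\qquad\frac1t\int_0^tB(\tau)\dd\tau=G^{-1},\qquad\xi\cdot B'(\tau)\xi=2\int_M\Gamma_2(\xi\cdot f_\tau)\dd\nu_\tau\quad\text{for a.e. }\tau.$$
Let $w_\tau=B(\tau)^{-1/2}f_\tau$ and $\Gamma(\tau)=\sum_i\int_M\Gamma_2(w_\tau^i)\dd\nu_\tau$. Then $2\Gamma=\tr(B^{-1}B')=(\log\det B)'$ almost everywhere. The concavity of $\log\det$ gives
\begin{equation}\label{jensen}
\Lambda\ge\frac1t\int_0^t\log\det B(\tau)\dd\tau=2\int_0^t\Big(1-\frac\tau t\Big)\Gamma(\tau)\dd\tau.
\end{equation}

\step{2} Fix $\tau\in(0,t)$ for which $\Gamma=\Gamma(\tau)$ and $\int_M|T|^2\dd\nu_\tau$ are finite; almost every $\tau$ qualifies. Write $\nu=\nu_\tau$, $w=w_\tau$ and $A={\rm d}w$. Then
$$\int_MAA^\top\dd\nu=\Id,\qquad\Gamma=\int_M\left(|\nabla A|^2+\langle\Ric,A^\top A\rangle\right)\dd\nu.$$
Let $\sigma_1,\dots,\sigma_n$ be the singular values of $A$. We claim that
\begin{equation}\label{singular}
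\int_M\sum_j(\sigma_j-1)^2\dd\nu\le8\tau\Gamma.
\end{equation}
By Araki and Yamagami \cite{AY}, the map $A\mapsto(AA^\top)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert-Schmidt norm. Working in parallel frames along curves, we see that the matrix-valued function $S=(AA^\top)^{1/2}$ is locally Lipschitz, with $|\nabla S|^2\le2|\nabla A|^2$ a.e. Let $\bar S=\int S\dd\nu$. The Poincar\'e inequality, applied to each entry, gives
$$n-|\bar S|^2=\int_M|S-\bar S|^2\dd\nu\le4\tau\Gamma.$$
Since $S\ge0$ and $\int S^2\dd\nu=\Id$, we have $0\le\bar S\le\Id$, and so $\tr\bar S\ge|\bar S|^2$. Therefore $\int|S-\Id|^2\dd\nu=2n-2\tr\bar S\le8\tau\Gamma$, which is (\ref{singular}).

\step{3} We show that, for such $\tau$,
\begin{equation}\label{onescale}
\frac{\delta(\tau)}{2\tau}\le\Big(1+\frac8\lambda\Big)\Gamma(\tau)+\lambda\tau\int_M|T|^2\dd\nu_\tau\qquad\text{for all }\lambda\in(0,2].
\end{equation}
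Let $X$ be obtained from $A$ by replacing each $\sigma_j$ with $\min\{\sigma_j,1\}$. This is the nearest-point projection of $A$ onto the convex set of linear contractions. That projection is $1$-Lipschitz and commutes with orthogonal changes of frame. Hence $X$ is bounded and locally Lipschitz, $|\nabla X|\le|\nabla A|$ a.e., $X^\top X\le A^\top A$, and
\begin{equation}\label{trunc}
|X-A|^2=\sum_j(\sigma_j-1)_+^2,\qquad|g-X^\top X|^2\le4\sum_j(1-\sigma_j)_+^2.
\end{equation}
Regard the rows of $X$ as vector fields $X_1,\dots,X_n$, and write $\dv_\nu Y=\dv Y+\langle\nabla\log p,Y\rangle$. The integrated weighted Bochner formula
$$\int_M(\dv_\nu Y)^2\dd\nu=\int_M\Big(\tr(\nabla Y\circ\nabla Y)+\Ric(Y,Y)-\nabla^2\log p\,(Y,Y)\Big)\dd\nu$$
holds for compactly supported Lipschitz fields $Y$. We apply it to $\chi_RX_i$ and let $R\to\infty$. This is allowed because $X$ is bounded, $\nabla X$, $T$ and $\nabla\log p$ belong to $L^2(\nu)$, and $0\le\langle\Ric,X^\top X\rangle\le\langle\Ric,A^\top A\rangle$. We obtain
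$$\sum_i\int_M(\dv_\nu X_i)^2\dd\nu\le\Gamma-\int_M\langle T,X^\top X\rangle\dd\nu+\frac1{2\tau}\int_M|X|^2\dd\nu.$$
For a lower bound, let $\bar w^i=\int w^i\dd\nu$ and expand $\int\big(\dv_\nu X_i+\frac{w^i-\bar w^i}{2\tau}\big)^2\dd\nu\ge0$. Integration by parts in the mixed term and the Poincar\'e inequality for $w^i$ give
$$\sum_i\int_M(\dv_\nu X_i)^2\dd\nu\ge\frac1\tau\int_M\langle X,A\rangle\dd\nu-\frac1{2\tau}\int_M|A|^2\dd\nu.$$
The two estimates together yield $\int\langle T,X^\top X\rangle\dd\nu\le\Gamma+\frac1{2\tau}\int|X-A|^2\dd\nu$. By Lemma \ref{basic}(i) and Young's inequality,
$$\frac{\delta(\tau)}{2\tau}=\int_M\langle T,g\rangle\dd\nu\le\Gamma+\int_M\left(\frac{|X-A|^2}{2\tau}+\frac{|g-X^\top X|^2}{4\lambda\tau}+\lambda\tau|T|^2\right)\dd\nu.$$
Now (\ref{onescale}) follows from (\ref{trunc}) and (\ref{singular}).

\step{4} Let $r=1-\tau/t$ and $Q=\int_0^tr^2\frac{\delta(\tau)}{2\tau}\dd\tau$. By Lemma \ref{basic}(i) and Theorem \ref{heat}(c),
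$$\tfrac14N(x,t/2)\le Q\le N(x,t)<\infty.$$
Take $\lambda=r/3$ in (\ref{onescale}), multiply by $r^2$ and use Lemma \ref{basic}(ii). For almost every $\tau$,
$$r^2\frac{\delta}{2\tau}\le25\,r\,\Gamma+\frac{r^3}{12\tau}(\tau\delta)'.$$
Since $\delta\ge0$, an integration by parts gives, for $0<a<t$,
$$\int_a^t\frac{r^3}{\tau}(\tau\delta)'\dd\tau\le\int_a^tr^2\big(3(1-r)+r\big)\frac\delta\tau\dd\tau\le6Q.$$
Letting $a\to0$ and using (\ref{jensen}), we get $Q\le\frac{25}2\Lambda+\frac12Q$. Thus $N(x,t/2)\le4Q\le100\Lambda$.
\end{proof}

\subsection{Stability: proof of Theorem \ref{main}}

(i) As $n-\varepsilon>0$, the manifold is non-compact. Fix $o\in M$, and let $\theta=\AVR(M)$ and $L=\log(1/\theta)\in[0,\infty]$. We must prove that
\begin{equation}\label{goal}
L\le4\varepsilon\log n+1000\log\frac1{1-\varepsilon}.
\end{equation}

\step{1} {\it The uncertainty principle bounds $\delta$.} Apply the hypothesis at the base point $x$ to $\chi_R\sqrt{p_t(x,\cdot)}$ and let $R\to\infty$. This gives $I(x,t)\,m(x,t)\ge(n-\varepsilon)^2$. By Lemma \ref{basic}(iv) and the substitution $s=r^2t$,
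$$n-\varepsilon\le\sqrt{I(x,t)}\int_0^t\sqrt{I(x,s)}\dd s=\int_0^1\sqrt{\big(n-\delta(x,t)\big)\big(n-\delta(x,r^2t)\big)}\dd r.$$
The inequality between the geometric and arithmetic means yields
\begin{equation}\label{delta}
\delta(x,t)+\int_0^1\delta(x,r^2t)\dd r\le2\varepsilon\qquad\text{for all }x\in M,\ t>0.
\end{equation}
In particular $\delta\le2\varepsilon$, so Lemma \ref{basic}(i) gives
\begin{equation}\label{growth}
N(x,t_1)\le N(x,t_2)\le N(x,t_1)+\varepsilon\log(t_2/t_1),\qquad0<t_1\le t_2.
\end{equation}

\step{2} {\it Choice of a good base point.} Let $t>0$, $\eta>0$ and $\rho\in(0,1]$ be such that
$$b:=\frac{\varepsilon+\eta}{1-\rho/2}<1.$$
We claim that there is $z\in M$ with
\begin{equation}\label{point}
d(o,z)^2\le\frac{4nt}\eta N(o,t)\qquad\text{and}\qquad N(z,Kt)\le100\log\frac1{1-b}+\varepsilon\log\frac{2K}{\rho^2}\quad\text{for all }K\ge1.
\end{equation}
Consider the smooth function
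$$U(x)=tN(x,t)+\int_\rho^1r^2t\,N(x,r^2t)\dd r,$$
which satisfies $0\le U\le2tN(\cdot,t)$. By Lemma \ref{basic}(iii) and (\ref{delta}),
\begin{equation}\label{lapU}
2\Delta U(x)\le2\varepsilon-(2-\rho)\min_{\rho^2t\le s\le t}\beta(x,s).
\end{equation}
The proper function $U+\frac\eta{2n}d_o^2$ attains its minimum at some point $z$. Comparison with its value at $o$ gives the first inequality in (\ref{point}). Since $\Delta d_o^2\le2n$ in the barrier sense, we have $\Delta U(z)\ge-\eta$. By (\ref{lapU}) there is $s\in[\rho^2t,t]$ with $\beta(z,s)\le b$.

The eigenvalues $\mu_j$ of $G(z,s)$ lie in $[0,1]$, so
$$\det G(z,s)=\prod_j\mu_j\ge1-\sum_j(1-\mu_j)=1-\beta(z,s)\ge1-b.$$
This is the source of the threshold $\varepsilon<1$. Theorem \ref{entropy} gives $N(z,s/2)\le-100\log(1-b)$, and (\ref{growth}) completes the proof of (\ref{point}).

\step{3} {\it Euclidean volume growth.} Put $\gamma=1-\varepsilon$ and $a=N(o,t)$, and choose
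$$\eta=\gamma/4,\qquad\rho=\gamma/2,\qquad K=8n^2/\gamma.$$
Then $1-b\ge\gamma/2$, and the point $z$ of Step 2 satisfies $\frac n{2Kt}d(o,z)^2\le a$. By the gradient bound in Lemma \ref{basic}(iii),
$$a\le N(o,Kt)\le\sqrt a+N(z,Kt)\le\frac{a+1}2+100\log\frac2\gamma+\varepsilon\log\frac{64n^2}{\gamma^3}.$$
Hence $a\le148+4\varepsilon\log n+206\log(1/\gamma)$ for every $t>0$. Since $-\log Z(o,t)\le a$ and $Z(o,t)\to\theta$ as $t\to\infty$, we obtain
$$L\le148+4\varepsilon\log n+206\log(1/\gamma).$$
In particular $L<\infty$. If $\varepsilon\ge\frac15$, then $148\le740\log(1/\gamma)$, and (\ref{goal}) follows.

\step{4} {\it The linear rate.} Let $\varepsilon<\frac15$. We may assume $\theta<1$. Recall that $1-\theta\le L$, and choose
$$\eta=\frac{1-\theta}{1200},\qquad\rho=1,\qquad K=153600\,n^2.$$
Now $b=2(\varepsilon+\eta)\le\frac12$, so $-100\log(1-b)\le150\,b\le300\varepsilon+L/4$. Let $z$ be the point of Step 2. Since $N(o,t)\le L$ by Lemma \ref{basic}(v), estimates (\ref{lipZ}) and (\ref{point}) give
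$$|\log Z(o,Kt)-\log Z(z,Kt)|^2\le(1-\theta)^2\,\frac{2n}{Kt}\cdot\frac{4800\,ntL}{1-\theta}\le\frac{L^2}{16}.$$
Using Lemma \ref{basic}(v) and (\ref{point}) once more,
$$-\log Z(o,Kt)\le\frac L4+N(z,Kt)\le\frac L2+300\varepsilon+\varepsilon\log(2K).$$
The left side tends to $L$ as $t\to\infty$. As $L$ is finite, we conclude that
$$L\le600\varepsilon+2\varepsilon\log(307200\,n^2)\le626\,\varepsilon+4\varepsilon\log n.$$
This implies (\ref{goal}) and proves (i).

\medskip
(ii) (a) The distance in $\R^{n-1}\times\mathbb S^1$ dominates the distance between the projections to $\R^{n-1}$. So it suffices to integrate over $\mathbb S^1$ the Euclidean inequality (\ref{additive}) in dimension $n-1$.

(b) Put $\varepsilon=n-h(M)\le\frac12$. The upper bound follows from (\ref{goal}), because $-\log(1-\varepsilon)\le1.4\,\varepsilon$. By (\ref{DLL}), $\theta\le(1-\varepsilon/n)^n\le e^{-\varepsilon}$, which is the lower bound.

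Although (\ref{DLL}) is stated in \cite{DLL} for $n\ge3$, it holds for all $n\ge2$. Indeed, let $\int u^2\dV=1$ and $\int d_{x_0}^2u^2\dV=2nt$. The relative entropy argument of Lemma \ref{basic}(v) and $Z\le1$ give $\int u^2\log u^2\dV\ge-\frac n2\log(4\pi et)$, and Theorem \ref{heat}(d) then gives (\ref{DLL}). Note also that the deficits in (b) are positive and arbitrarily small on smoothed round cones whose volume ratio is slightly less than $1$.

(c) Let $\alpha=\varepsilon/(n-1)\in(0,1)$, and equip $\R^n$ with the smooth complete metric ${\rm d}r^2+F(r)^2g_{\mathbb S^{n-1}}$, where $F(r)=r(1+r^2)^{-\alpha/2}$. We have $0<F'\le1$ and
$$F''=-\alpha r\,(1+r^2)^{-\frac\alpha2-2}\big(3+(1-\alpha)r^2\big)\le0,$$
so the sectional curvature is non-negative. Since $F(r)/r\to0$, the asymptotic volume ratio is zero. With $x_0$ the origin,
$$\tfrac12\Delta d_{x_0}^2=1+(n-1)\frac{rF'}{F}\ge n-\varepsilon.$$
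As in \cite{K}, integration by parts gives $(n-\varepsilon)\int u^2\dV\le2\int d_{x_0}|u||\nabla u|\dV$, and the Cauchy-Schwarz inequality yields $\HPW{n-\varepsilon}$.\hfill$\square$

\subsection{The universal constant: proof of Theorem \ref{universal}}

By Dauge and Helffer \cite{DH}, see also \cite[Section 3.2]{FH}, the infimum over $\xi$ in the definition of $\Theta_0$ is attained at $\xi_0=\sqrt{\Theta_0}$. After a translation, the corresponding ground state is a positive function $\psi$ on $[-\xi_0,\infty)$, rapidly decreasing together with $\psi'$, such that
$$\psi''=(s^2-\xi_0^2)\psi,\qquad\psi'(-\xi_0)=0.$$
Thus $\psi'$ decreases from $0$ on $[-\xi_0,\xi_0]$ and then increases to $0$, so $\psi'\le0$. Define $\varphi=-\psi'/\psi$ on $[-\xi_0,\infty)$ and $\varphi=0$ on $(-\infty,-\xi_0)$. Then $\varphi\in C^1(\R)$, $\varphi\ge0$, and
\begin{equation}\label{riccati}
\varphi'(s)-\varphi(s)^2+s^2\ge\Theta_0\qquad\text{for all }s\in\R,
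\end{equation}
with equality for $s\ge-\xi_0$.

\step{1} {\it The inequality.} Fix $x_0\in M$ and a ray $c$ issuing from $x_0$. Let $\mathsf b(y)=\lim_{s\to\infty}(s-d(y,c(s)))$ be its Busemann function. Then $|\mathsf b|\le d_{x_0}$, $|\nabla\mathsf b|=1$ a.e., and $\Delta\mathsf b\ge0$ in the sense of distributions by Cheeger and Gromoll \cite{CG}. For $u\in C_0^\infty(M)$ we test the last inequality with the non-negative Lipschitz function $\varphi(\mathsf b)u^2$:
$$\int_M\varphi'(\mathsf b)u^2\dV\le-2\int_M\varphi(\mathsf b)u\langle\nabla\mathsf b,\nabla u\rangle\dV\le\int_M\left(|\nabla u|^2+\varphi(\mathsf b)^2u^2\right)\dV.$$
Together with (\ref{riccati}) and $\mathsf b^2\le d_{x_0}^2$, this gives (\ref{additive}) for $\kappa=\Theta_0$ and $\lambda=1$. Applying the result to the metric $\lambda g$ gives (\ref{additive}) for every $\lambda>0$. Hence $h(M)\ge\Theta_0$.

\step{2} {\it Sharpness.} Let $M$ be $\R^n$ with the metric ${\rm d}r^2+F(r)^2g_{\mathbb S^{n-1}}$, where $F$ is smooth and concave, $F(r)=r$ near $0$, and $F$ is constant on $[1,\infty)$. This capped half-cylinder has non-negative sectional curvature. For large $R$, choose $x_R$ with $r(x_R)=\xi_0R$. Since $F\le1$, we have $d_{x_R}\le|r-\xi_0R|+\pi$.

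By approximation we may use $u=\psi(r/R-\xi_0)$ in (\ref{additive}), with base point $x_R$, $\lambda=R^{-2}$ and $\kappa=h(M)$. Substituting $s=r/R-\xi_0$, multiplying by $R$ and letting $R\to\infty$, we find
$$h(M)\int_{-\xi_0}^\infty\psi^2\dd s\le\int_{-\xi_0}^\infty\left(\psi'^2+s^2\psi^2\right)\dd s=\Theta_0\int_{-\xi_0}^\infty\psi^2\dd s.$$
Therefore $h(M)=\Theta_0$.\hfill$\square$

\section{Non-negative scalar curvature: proof of Theorem \ref{scalar}}\label{s4}

(i) Only the ``only if'' part needs a proof. Fix $x_0\in M$ and normal coordinates $y$ centred at $x_0$. Write ${\rm d}V_g=J\dd y$ and $q=J^{1/2}\Delta(J^{-1/2})$, and let $\Delta_0$ be the Euclidean Laplacian in $y$. For a smooth radial function $\phi$ we have $\Delta\phi=\Delta_0\phi+\partial_r\log J\,\partial_r\phi$, and hence
$$\Delta(J^{-1/2}\phi)=J^{-1/2}(\Delta_0\phi+q\phi).$$
Take $u=J^{-1/2}\chi e^{-\lambda|y|^2/2}$, where $\chi$ is a radial cutoff function supported in the chart and equal to $1$ near $0$. As $\lambda\to\infty$,
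\begin{align*}
\int_M\left(|\nabla u|^2+\lambda^2d_{x_0}^2u^2-n\lambda u^2\right)\dV&=\int_{\R^n}\left(|\nabla\chi|^2-q\chi^2\right)e^{-\lambda|y|^2}\dd y\\
&=-\Big(\frac\pi\lambda\Big)^{n/2}\left(q(0)+\frac{\Delta_0q(0)}{4\lambda}+O(\lambda^{-2})\right).
\end{align*}
By (\ref{additive}) the left side is non-negative. So $q(0)\le0$, and if $q(0)=0$, then $\Delta_0q(0)\le0$.

These two numbers can be read off from the Minakshisundaram-Pleijel coefficients, which are defined by
$$a_0=J^{-1/2},\qquad a_k(y)=J^{-1/2}(y)\int_0^1s^{k-1}\big(J^{1/2}\Delta a_{k-1}\big)(sy)\dd s.$$
With $\Sc$ the scalar curvature, their values at the origin are, see \cite{Gilkey},
$$a_1(0)=\frac{\Sc}6,\qquad a_2(0)=\frac{5\,\Sc^2-2|\Ric|^2+2|\Rm|^2+12\Delta\Sc}{360}.$$
Since $a_1(y)=J^{-1/2}(y)\int_0^1q(sy)\dd s$, we have $q(0)=\Sc(x_0)/6$. As $x_0$ is arbitrary and $\Sc\ge0$, it follows that $\Sc\equiv0$. Then $q(0)=0$, and $\nabla J(0)=0$ gives $a_2(0)=\frac12\Delta a_1(0)=\frac16\Delta_0q(0)\le0$. Consequently
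$$|\Rm|^2\le|\Ric|^2\qquad\text{on }M.$$
If $n=2$, then $M$ is flat because $\Sc\equiv0$. If $n\ge3$, a scalar-flat metric with Weyl tensor $W$ satisfies
$$|\Rm|^2=|W|^2+\frac4{n-2}|\Ric|^2.$$
For $n\le5$ we have $\frac4{n-2}>1$, so $\Ric=0$ and $W=0$. In all cases $M$ is flat. By \cite[Theorem 1.2]{K}, it is isometric to $\R^n$.

\medskip
(ii) The lowest eigenvalue of $-\frac{{\rm d}^2}{{\rm d}r^2}+\lambda^2r^2$ on odd functions is $3\lambda$. Hence
\begin{equation}\label{odd}
\int_0^\infty\left(v'^2+\lambda^2r^2v^2\right)\dd r\ge3\lambda\int_0^\infty v^2\dd r
\end{equation}
for every compactly supported Lipschitz function $v$ on $[0,\infty)$ with $v(0)=0$.

Let $u\in C^\infty(\mathbb S^3)$, and use polar coordinates around any point. Along each radial geodesic, $v=u\sin r$ vanishes at $r=0$ and $r=\pi$, and
$$\int_0^\pi(\partial_ru)^2\sin^2r\dd r=\int_0^\pi(v'^2-v^2)\dd r.$$
We extend $v$ by zero for $r>\pi$. Similarly, for $u\in C_0^\infty(\mathbb H^3)$ and $v=u\sinh r$,
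$$\int_0^\infty(\partial_ru)^2\sinh^2r\dd r=\int_0^\infty(v'^2+v^2)\dd r.$$
Applying (\ref{odd}) and integrating over the directions, we obtain
$$\int_{\mathbb S^3}\left(|\nabla u|^2+\lambda^2r^2u^2\right)\ge(3\lambda-1)\int_{\mathbb S^3}u^2,\qquad\int_{\mathbb H^3}\left(|\nabla u|^2+\lambda^2r^2u^2\right)\ge(3\lambda+1)\int_{\mathbb H^3}u^2.$$
On $\R^{n-6}$ the corresponding constant is $(n-6)\lambda$. On a Riemannian product, both $|\nabla u|^2$ and $d_{x_0}^2$ are sums of the contributions of the factors. By Fubini's theorem the three inequalities add up to (\ref{additive}) with the constant
$$(3\lambda-1)+(3\lambda+1)+(n-6)\lambda=n\lambda.$$
Thus $\HPW{n}$ holds for every $x_0$, while the scalar curvature is $6-6=0$.\hfill$\square$

\end{document}
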